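\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lsc}{L^{\rm sc}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Periodic optimizers for the Lieb-Thirring inequality]{Periodic optimizers for the finite-rank Lieb-Thirring inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lieb-Thirring inequality for the $N$ lowest Bloch bands of a periodic Schr\"odinger operator in dimension $d\geq2$. For $\gamma>\max\{0,2-d/2\}$ we prove, for every $N$ and every lattice, that the best constant is attained and is strictly larger than the best constant for $N$ eigenvalues on $\R^d$. An optimal potential of rank $N$ is thus beaten by a crystal with the same number of states per cell. In dimensions $d=2,3$ we show that the condition on $\gamma$ is optimal for one band at large periods, endpoint included. For one band in dimension $d=2$ we also prove that there is an optimal lattice.
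\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\geq2$ and $\gamma>0$, and put
$$\kappa:=\gamma+\frac d2,\qquad p:=\frac{\kappa}{\kappa-1}.$$
For $0\leq V\in L^\kappa(\R^d)$, let $\lambda_j(-\Delta-V)\leq0$ be the min-max levels of $-\Delta-V$. We denote by $L^{(N)}_{\gamma,d}$ the best constant in the \emph{finite-rank Lieb-Thirring inequality}
$$\sum_{j=1}^N|\lambda_j(-\Delta-V)|^\gamma\leq L^{(N)}_{\gamma,d}\int_{\R^d}V^\kappa.$$
As $N\to\infty$, these constants increase to the Lieb-Thirring constant $L_{\gamma,d}$~\cite{LT}. The latter is at least the semiclassical constant $\Lsc_{\gamma,d}=(2\pi)^{-d}\int(1-|\xi|^2)_+^\gamma\,\rd\xi$, with equality for $\gamma\geq3/2$ in every dimension~\cite{LT,AL,LW} and strict inequality for $\gamma<1$~\cite{HR}.

Frank, Gontier and Lewin~\cite{FGL}, extending~\cite{FGLa}, proved that $L^{(N)}_{\gamma,d}$ is always attained. Under the condition
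\begin{equation}\label{eq:cond}
\gamma>\max\left(0,2-\frac d2\right),\qquad\text{that is,}\quad 1<p<2,
\end{equation}
they also proved that $L^{(2N)}_{\gamma,d}>L^{(N)}_{\gamma,d}$, so that $L_{\gamma,d}>L^{(N)}_{\gamma,d}$ for all $N$. Chen and Yang~\cite{CY} have obtained a fractional version of these results.

Two questions raised in~\cite{FGL} motivate this paper. The first is what replaces finite-rank optimizers under~\eqref{eq:cond}. Periodic potentials are proposed in~\cite{FGLb}, on the basis of an exact solution for $d=1$, $\gamma=3/2$ and of numerical optimization over potentials with a given lattice and a given number of bands in $d=2$. To our knowledge, the existence of non-constant optimizers for that problem has not been proved in any dimension $d\geq2$. The second question is whether~\eqref{eq:cond} is optimal for $d=2,3$. On the line it is now known that $L_{\gamma,1}=L^{(1)}_{\gamma,1}$ for all $1/2\leq\gamma\leq3/2$, the last cases being due to Read and Schulz~\cite{RS} and to~\cite{OAI}. Frank and Ivanisvili~\cite{FI} proved that $L_{\gamma,2}=L^{(1)}_{\gamma,2}$ for sufficiently small $\gamma$.

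We prove the following.
\begin{itemize}
\item \textsl{(Binding at the same rank)} Under~\eqref{eq:cond}, the best constant $L^{(N)}_{\gamma,d}(\Lambda)$ for $N$ bands of a $\Lambda$-periodic potential satisfies
$$L^{(N)}_{\gamma,d}<L^{(N)}_{\gamma,d}(\Lambda)\leq L_{\gamma,d}$$
for \textbf{every $N$ and every lattice $\Lambda$}.

\item \textsl{(Existence)} Under~\eqref{eq:cond}, $L^{(N)}_{\gamma,d}(\Lambda)$ \textbf{admits an optimizer}. It is non-constant when $\gamma<1$ and $N$ is large, and for all $N$ when $d=2$ and $\gamma$ is close to $1$.

\item \textsl{(The threshold in $d=2,3$)} For $0<\gamma\leq2-d/2$, \textbf{every} potential with a large period is strictly worse, for one band, than the optimizer of $L^{(1)}_{\gamma,d}$. Hence $\gamma=2-d/2$ is the exact threshold for the binding of dilute crystals.

\item \textsl{(Optimal lattice)} For $d=2$, one band and all $\gamma>1$, the supremum over \textbf{all lattices} is attained.
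\end{itemize}

Our trial potentials are built by adding densities rather than potentials, an idea from~\cite{GLN,FGLa,FGL}. For the last result we extend it to a periodic wire, which has continuous negative spectrum. The third result needs an upper bound valid for all potentials. We obtain it from the Euler-Lagrange equation and Temple's inequality. The repulsion between distant wells behind it also plays a central role, for small $\gamma$, in~\cite{FI}.

Our results fall short of a full answer to either question. We do not prove that $L_{\gamma,d}$ is attained by a periodic potential, and we do not exclude an optimizer in $L^\kappa(\R^d)$ with infinitely many eigenvalues. For $\gamma\leq2-d/2$ we treat only one band and large periods, and the equality $L^{(2)}_{\gamma,d}=L^{(1)}_{\gamma,d}$ in this whole range remains open.

\section{Main results}

\subsection{The $N$-band constant}
Let $\Lambda\subset\R^d$ be a lattice of rank $d$, with Voronoi cell $\cC$ and Brillouin zone $\cB$. Let $0\leq V\in L^\kappa_{\rm loc}(\R^d)$ be $\Lambda$-periodic. For $k\in\cB$, let $\lambda_1(V,k)\leq\lambda_2(V,k)\leq\cdots$ be the eigenvalues of $-\Delta-V$ in $L^2(\cC)$ with the condition $u(x+a)=e^{ik\cdot a}u(x)$ for $a\in\Lambda$. We define
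$$E_N(V):=\sum_{j=1}^N\fint_\cB\lambda_j(V,k)_-^\gamma\,\rd k,\qquad \cR_N(I):=\sup\left\{\frac{E_N(V)}I\ :\ \int_\cC V^\kappa=I\right\}$$
and
$$\boxed{L^{(N)}_{\gamma,d}(\Lambda):=\sup_{I>0}\cR_N(I).}$$
We call $I$ the mass. The dilation $V\mapsto R^{-2}V(\cdot/R)$ changes $\Lambda$ into $R\Lambda$ and multiplies both $E_N$ and the mass by $R^{-2\gamma}$. Thus $L^{(N)}_{\gamma,d}(\Lambda)$ depends only on the shape of $\Lambda$, and a large mass is the same as a large period at fixed mass. We always assume that the shortest non-zero vector of $\Lambda$ has length $1$.

The periodic Lieb-Thirring inequality of~\cite{FGLb} states, in every dimension, that $E_N(V)\leq L_{\gamma,d}\int_\cC V^\kappa$ for all $N$. A constant potential has quotient at most $\Lsc_{\gamma,d}$, with equality if it is so small that only the first band takes negative values. Therefore
\begin{equation}\label{eq:trivial}
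\Lsc_{\gamma,d}\leq L^{(N)}_{\gamma,d}(\Lambda)\leq L_{\gamma,d}.
\end{equation}

\subsection{Binding and existence for $\gamma>\max(0,2-d/2)$}

\begin{theorem}[Periodic optimizers]\label{thm:main}
Let $d\geq2$ and assume~\eqref{eq:cond}. For every $N\geq1$ and every lattice $\Lambda$,
\begin{itemize}
\item $\cR_N(I)>L^{(N)}_{\gamma,d}$ for all large $I$, hence
$$\boxed{L^{(N)}_{\gamma,d}<L^{(N)}_{\gamma,d}(\Lambda)\leq L_{\gamma,d};}$$
\item $L^{(N)}_{\gamma,d}(\Lambda)$ admits an optimizer;
\item if $L^{(N)}_{\gamma,d}(\Lambda)>\Lsc_{\gamma,d}$, then no optimizer is constant, and every maximizing sequence has a subsequence converging in $L^\kappa(\cC)$ to an optimizer.
\end{itemize}
\end{theorem}

The first item contains the inequality $L_{\gamma,d}>L^{(N)}_{\gamma,d}$ of~\cite{FGL}. It also shows that the last item applies to all lattices as soon as $L^{(N)}_{\gamma,d}\geq\Lsc_{\gamma,d}$. By~\cite{HR}, this holds for $\gamma<1$ and $N$ large. For $d=2$ it holds for all $N$ as long as $L^{(1)}_{\gamma,2}\geq\Lsc_{\gamma,2}$, which is the case up to an exponent larger than $1$, numerically $1.165$~\cite{LT,FGLb}.

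\subsection{The threshold in dimensions $d=2,3$}

\begin{theorem}[Absence of binding at large periods]\label{thm:converse}
Let $d\in\{2,3\}$ and $0<\gamma\leq2-d/2$. For every lattice $\Lambda$, we have $\cR_1(I)<L^{(1)}_{\gamma,d}$ for all large $I$.
\end{theorem}

Combining the two theorems gives a complete answer at large periods.

\begin{corollary}
Let $d\geq2$ and $\gamma>0$. For every lattice and all large $I$, the difference $\cR_1(I)-L^{(1)}_{\gamma,d}$ is positive if $\gamma>2-d/2$ and negative if $\gamma\leq2-d/2$.
\end{corollary}

The strict inequality at the endpoint has no analogue for $d=1$. There, at $\gamma=3/2$, the Lam\'e potentials of~\cite{FGLb} give equality at arbitrarily large periods.

\subsection{Optimizing over the lattice}

\begin{theorem}[Optimal lattice]\label{thm:lattice}
Let $d=2$ and $\gamma>1$. There are a lattice $\Lambda_*$ of rank two and a $\Lambda_*$-periodic potential whose one-band quotient equals $\sup_\Lambda L^{(1)}_{\gamma,2}(\Lambda)$.
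\end{theorem}

We do not determine $\Lambda_*$. The numerics in~\cite{FGLb} favor the triangular lattice near $\gamma=1.165$.

\section{Preliminaries}

\subsection{Known results}
We use the following facts about the problem on $\R^d$.

\begin{proposition}[{\cite{FGL}}]\label{prop:FGL}
Let $d\geq2$ and $\gamma>0$.
\begin{itemize}
\item[(a)] $L^{(N)}_{\gamma,d}$ has an optimizer $V$ with $\int V^\kappa=1$. Every optimizer is positive, continuous and exponentially decaying. Let $-\mu_1\leq\cdots\leq-\mu_n<0$ be the non-zero levels among the first $N$, with real orthonormal eigenfunctions $u_j$. Then
\begin{equation}\label{eq:EL}
\kappa L^{(N)}_{\gamma,d}\,V^{\kappa-1}=\gamma\rho,\qquad \rho:=\sum_{j=1}^n\mu_j^{\gamma-1}u_j^2.
\end{equation}
\item[(b)] Normalized maximizing sequences for $L^{(1)}_{\gamma,d}$ are precompact in $L^\kappa(\R^d)$ up to translations.
\end{itemize}
\end{proposition}

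We write $f_a:=f(\cdot-a)$. Let $G_\mu$ be the kernel of $(-\Delta+\mu)^{-1}$ and
$$\Phi_\mu(x):=(1+|x|)^{-\frac{d-1}2}e^{-\sqrt\mu|x|}.$$
The quotient $G_\mu/\Phi_\mu$ has a positive limit at infinity. Locally uniformly in $\mu>0$ and $\beta>\sqrt\mu$, we have
\begin{equation}\label{eq:Green}
G_\mu\geq c\,\Phi_\mu,\qquad G_\mu*e^{-\beta|\cdot|}\leq C\,\Phi_\mu.
\end{equation}

If $V$ is bounded and exponentially decaying and $u$ is an eigenfunction of $-\Delta-V$ with eigenvalue $-\mu<0$, then $|u|+|\nabla u|\leq C_\theta e^{-\theta|x|}$ for all $\theta<\sqrt\mu$, and
\begin{equation}\label{eq:lower}
\liminf_{r\to\infty}\ r^{\frac{d-1}2}e^{\sqrt\mu r}\,\|u(r\,\cdot)\|_{L^2(\mathbb S^{d-1})}>0;
\end{equation}
see~\cite{BM,HHS} and~\cite[Lem.~19]{GLN}.

Since $\kappa>d/2$, a solution of $(-\Delta-V+\mu)u=0$ in $B_1(x)$ satisfies
\begin{equation}\label{eq:local}
|u(x)|\leq C\|u\|_{L^2(B_1(x))},
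\end{equation}
where $C$ depends only on a bound for $|\mu|+\|V\|_{L^\kappa(B_1(x))}$~\cite[Sec.~C.1]{Si}. For the same reason, $H^1$ embeds compactly into $L^{2p}$ on bounded Lipschitz domains.

\subsection{Small and large periods}
The next three lemmas hold for all $\gamma>0$.

\begin{lemma}[Weak continuity]\label{lem:weak}
If $V_n\rightharpoonup V$ in $L^\kappa(\cC)$, then $E_N(V_n)\to E_N(V)$. The supremum $\cR_N(I)$ is attained for every $I>0$.
\end{lemma}

\begin{proof}
By the compact embedding, $\int_\cC(V_n-V)|u|^2\to0$ uniformly on bounded sets of $H^1(\cC)$. The min-max principle gives $\lambda_j(V_n,k)\to\lambda_j(V,k)$ uniformly in $k$. Hence $E_N$ attains its maximum on $\{V\geq0:\int_\cC V^\kappa\leq I\}$. The constraint is saturated because $t\mapsto E_N(tV)$ is strictly increasing for $V\neq0$.
\end{proof}

\begin{lemma}[Small mass]\label{lem:small}
We have $\limsup_{I\to0}\cR_N(I)\leq\Lsc_{\gamma,d}$.
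\end{lemma}

\begin{proof}
Let $\eps:=\|V\|_{L^\kappa(\cC)}$ and $\overline V:=\fint_\cC V$. For $k\in\cB$, write $u=\alpha e^{ik\cdot x}+v$, where $v$ is orthogonal to $e^{ik\cdot x}$. Every $\xi\neq0$ in the dual lattice satisfies $|k+\xi|\geq|\xi|/2$, so $\int_\cC|\nabla v|^2\geq c\|v\|_{H^1(\cC)}^2$. On the other hand,
$$\int_\cC V|u|^2\leq(1+\sqrt\eps)|\alpha|^2|\cC|\,\overline V+C(1+\eps^{-1/2})\,\eps\,\|v\|^2_{H^1(\cC)}.$$
For small $\eps$ the last term is absorbed by $\int_\cC|\nabla v|^2$. We obtain $\lambda_2(V,k)\geq0$ and $\lambda_1(V,k)_-\leq((1+\sqrt\eps)\overline V-|k|^2)_+$. Integration in $k$ and Jensen's inequality give $E_N(V)\leq(1+\sqrt\eps)^\kappa\Lsc_{\gamma,d}\int_\cC V^\kappa$.
\end{proof}

\begin{lemma}[Large period]\label{lem:cut}
Let $V\geq0$ be $R\Lambda$-periodic with $R\geq1$. There is a compactly supported $W$ with $0\leq W\leq V$ such that, for all $j$ and $k$,
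$$\lambda_j(V,k)\geq\lambda_j(-\Delta-W)-\frac CR,\qquad \int_{\R^d}W^\kappa\leq\Big(1+\frac C{\sqrt R}\Big)\int_{R\cC}V^\kappa.$$
In particular, $\limsup_{I\to\infty}\cR_N(I)\leq L^{(N)}_{\gamma,d}$.
\end{lemma}

\begin{proof}
Let $\zeta:=(1-{\rm dist}(\cdot,R\cC)/\sqrt R)_+$ and $\chi:=\zeta/(\sum_{a\in R\Lambda}\zeta_a^2)^{1/2}$. Then
$$\sum_a\chi_a^2=1,\qquad \sum_a|\nabla\chi_a|^2\leq\frac CR,\qquad |{\rm supp}\,\chi|\leq\Big(1+\frac C{\sqrt R}\Big)|R\cC|.$$
By averaging over translations of $\chi$, we find one for which $W:=V\one_{{\rm supp}\chi}$ has the stated integral. On quasi-periodic functions, $u\mapsto\chi u$ is an isometry from $L^2(R\cC)$ into $L^2(\R^d)$, and the IMS formula gives
$$\int_{\R^d}\big(|\nabla(\chi u)|^2-W|\chi u|^2\big)\leq\int_{R\cC}\Big(|\nabla u|^2-V|u|^2+\frac CR|u|^2\Big).$$
The eigenvalue bound follows by min-max. For the last statement, rescale to mass one, so that $R=I^{1/(2\gamma)}$, and apply the finite-rank inequality to $W$.
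\end{proof}

\section{Proof of Theorem~\ref{thm:main} (binding and existence)}\label{sec:main}

Let $V$, $u_j$, $\mu_j$ and $\rho$ be as in Proposition~\ref{prop:FGL}(a). We put $L:=L^{(N)}_{\gamma,d}=\sum_j\mu_j^\gamma$ and $m:=\sqrt{\mu_n}$.

\subsubsection*{Step 1. Choice of the orientation}
All the copies of $V$ in a crystal have the same orientation. We therefore need a lower bound on $\rho$ in two opposite directions.

We have $u_n=G_{m^2}*(Vu_n)$, and $|Vu_n|\leq Ce^{-(m+\delta)|y|}$ for some $\delta>0$. For $|y|\leq|x|/2$ and $|x|\geq1$, the quotient $G_{m^2}(x-y)/G_{m^2}(x)$ is at most $Ce^{m|y|}$. For fixed $y$ it tends to $e^{m\omega\cdot y}$ as $|x|\to\infty$, where $\omega=x/|x|$. By~\eqref{eq:Green}, the region $|y|>|x|/2$ contributes $O(e^{-\delta|x|/4}G_{m^2}(x))$ to the convolution. Hence, uniformly in $\omega$,
$$\frac{u_n(r\omega)}{G_{m^2}(r\omega)}\underset{r\to\infty}\longrightarrow h(\omega):=\int_{\R^d}e^{m\omega\cdot y}V(y)u_n(y)\,\rd y.$$
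The function $h$ is real-analytic on the connected manifold $\mathbb S^{d-1}$, and $h\not\equiv0$ by~\eqref{eq:lower}. There is thus a unit vector $e$ with $h(e)h(-e)\neq0$. After rotating $V$ we may assume that $e\in\Lambda$. For large $R$ we then have
\begin{equation}\label{eq:tails}
\min(\rho,\rho_{Re})\geq cR^{1-d}e^{-mR}\qquad\text{on }B_1(Re/2).
\end{equation}

\subsubsection*{Step 2. The trial potential}
Let
$$W:=\Big(\sum_{a\in R\Lambda}V_a^{\kappa-1}\Big)^{\frac1{\kappa-1}},\qquad A_R:=\int_{\R^d}(W-V)V^{\kappa-1}.$$
Since $\kappa>2$, we have $V\leq W\leq\sum_aV_a\leq C$ for $R\geq1$. By dominated convergence, $A_R$ is continuous in $R$ and tends to $0$. Unfolding the sum gives
\begin{equation}\label{eq:mass}
\int_{R\cC}W^\kappa=\int_{R\cC}W\sum_aV_a^{\kappa-1}=\int_{\R^d}WV^{\kappa-1}=1+A_R.
\end{equation}
For $x,y>0$ and $\sigma:=\kappa-1$ we have
\begin{equation}\label{eq:elem}
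\big((x^\sigma+y^\sigma)^{1/\sigma}-x\big)x^\sigma\geq(2^{1/\sigma}-1)\min(x,y)^\kappa.
\end{equation}
This is clear for $x\leq y$, and for $x>y$ it follows from the concavity of $t\mapsto(1+t)^{1/\sigma}$ on $[0,1]$. Since $V^\kappa$ is a multiple of $\rho^p$, we deduce from~\eqref{eq:tails} that
\begin{equation}\label{eq:gain}
A_R\geq cR^{p(1-d)}e^{-pmR}.
\end{equation}

\subsubsection*{Step 3. Binding}
As $p<2$, we can fix $\theta$ with $pm/2<\theta<m$. We use the $n$ trial functions $\psi_j:=\sum_{a\in R\Lambda}e^{ik\cdot a}(u_j)_a$. Their Gram matrix in $L^2(R\cC)$ is $1+S(k)$, with
$$S_{ij}(k)=\sum_{a\neq0}e^{ik\cdot a}\int_{\R^d}u_i(u_j)_a.$$
Because $(\Delta+W)u_i=(\mu_i+W-V)u_i$, the matrix of the form of $\Delta+W$ is $M+B+T(k)$, where $M={\rm diag}(\mu_j)$ and
$$B_{ij}=\int_{\R^d}(W-V)u_iu_j,\qquad T_{ij}(k)=\sum_{a\neq0}e^{ik\cdot a}\int_{\R^d}(\mu_i+W-V)u_i(u_j)_a.$$
The matrices $S$ and $T$ are $O(e^{-\theta R})$ and have mean zero in $k$. Equation~\eqref{eq:EL} and the bound $|u_iu_j|\leq C\rho$ give
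$$\|B\|\leq CA_R,\qquad \gamma\,{\rm Tr}(M^{\gamma-1}B)=\gamma\int_{\R^d}(W-V)\rho=\kappa LA_R.$$

For large $R$, the matrix $X(k):=(1+S)^{-1/2}(M+B+T)(1+S)^{-1/2}$ is close to $M>0$. By min-max, $\sum_{j\leq N}\lambda_j(W,k)_-^\gamma\geq{\rm Tr}\,X(k)^\gamma$. Taylor's formula gives
$${\rm Tr}\,X(k)^\gamma={\rm Tr}\,M^\gamma+\gamma\,{\rm Tr}\big(M^{\gamma-1}(B+T-MS)\big)+O\big(A_R^2+e^{-2\theta R}\big).$$
We average over $k$ and use~\eqref{eq:mass} to obtain
$$\boxed{E_N(W)-L\int_{R\cC}W^\kappa\geq(\kappa-1)LA_R-C\big(A_R^2+e^{-2\theta R}\big).}$$
By~\eqref{eq:gain}, the right side is positive for all large $R$. After rescaling to the lattice $\Lambda$, the mass of $W$ is $R^{2\gamma}(1+A_R)$, which takes all large values. This proves the first item.

\subsubsection*{Step 4. Compactness and existence}
If $L^{(N)}_{\gamma,d}(\Lambda)=\Lsc_{\gamma,d}$, small constants are optimizers. Otherwise no constant is an optimizer, and Step 3 and~\eqref{eq:trivial} give
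$$L^{(N)}_{\gamma,d}(\Lambda)>\max\big(\Lsc_{\gamma,d},L^{(N)}_{\gamma,d}\big).$$
By Lemmas~\ref{lem:small} and~\ref{lem:cut}, the masses of a maximizing sequence $(V_n)$ stay in a compact subset of $(0,\infty)$. Along a subsequence they converge to some $I>0$, and $V_n\rightharpoonup V_\infty$. Lemma~\ref{lem:weak} yields
$$I\,L^{(N)}_{\gamma,d}(\Lambda)=E_N(V_\infty)\leq L^{(N)}_{\gamma,d}(\Lambda)\int_\cC V_\infty^\kappa\leq I\,L^{(N)}_{\gamma,d}(\Lambda).$$
Thus $V_\infty$ is an optimizer of mass $I$, and the convergence is strong by uniform convexity.\qed

\section{Proof of Theorem~\ref{thm:converse} (absence of binding)}

Here $p\geq2$ and $\gamma\leq1$. Put $I_0:=1/L^{(1)}_{\gamma,d}$ and assume that the statement fails. By scaling and Lemma~\ref{lem:weak}, there are a sequence $R\to\infty$ and $R\Lambda$-periodic potentials $V=V_R$ which maximize $E_1$ at mass $I_0$ and satisfy $E_1(V)\geq1$. All the constants below are independent of $R$, which is taken large.

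\subsubsection*{Step 1. Convergence and Euler-Lagrange equation}
The potentials $W$ of Lemma~\ref{lem:cut} satisfy $|\lambda_1(-\Delta-W)|\geq1-o(1)$ and $\int W^\kappa\leq I_0+o(1)$. By Proposition~\ref{prop:FGL}(b), after translations and extraction they converge in $L^\kappa$ to an optimizer $V_*$ of $L^{(1)}_{\gamma,d}$ with $\int V_*^\kappa=I_0$ and lowest eigenvalue $-1$.

Let $U:=V\one_{R\cC}$. On every fixed ball we have $U\geq W$, and $\int U^\kappa=\int V_*^\kappa$. It follows that $U\to V_*$ in $L^\kappa(\R^d)$. Let $-\mu_0$ be the lowest eigenvalue of $-\Delta-U$ and $w>0$ its normalized eigenfunction. Then $\mu_0\to1$, and $w$ converges in $H^1$ to the ground state of $-\Delta-V_*$. We aim at proving that $\mu(k):=-\lambda_1(V,k)$ satisfies
\begin{equation}\label{eq:goal}
\fint\mu(k)\,\rd k<\mu_0.
\end{equation}

Take a cut-off $\eta$ supported in $B_{R/2}\subset R\cC$, equal to one on $B_{R/4}$, with $|\nabla\eta|\leq C/R$. The quasi-periodic extension of $\eta w$ is a trial function which gives
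\begin{equation}\label{eq:mu}
\mu(k)\geq\mu_0-CR^{-2}.
\end{equation}
Since the lowest eigenvalue of $-\Delta-V_*$ is simple, Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:gap}
\mu(k)\leq1+o(1),\qquad \lambda_2(V,k)\geq-1+c.
\end{equation}
The first band is therefore negative and isolated, and $E_1$ is differentiable at $V$. By monotonicity in the potential, $V$ also maximizes $E_1$ among real potentials of the same $L^\kappa$ norm. If $u_k$ are the first Bloch eigenfunctions, normalized in $L^2(R\cC)$, we obtain
\begin{equation}\label{eq:ELper}
V^{\kappa-1}=c_R\fint\mu(k)^{\gamma-1}|u_k|^2\,\rd k.
\end{equation}
Multiplying by $V$ and using $\int_{R\cC}V|u_k|^2\geq\mu(k)$, we find $c_R\leq I_0/E_1(V)\leq I_0$.

\subsubsection*{Step 2. Sharp decay}
By~\eqref{eq:local}, the $u_k$ are uniformly bounded, and so is $V$ by~\eqref{eq:ELper}. Moreover
\begin{equation}\label{eq:integral}
|u_k|\leq G_{\mu(k)}*(V|u_k|)\leq C\,G_{\mu(k)}*V.
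\end{equation}
Let $\delta(x):={\rm dist}(x,R\Lambda)$. Since $U\to V_*$, the norm $\|V\|_{L^\kappa(B_1(z))}$ is small when $\delta(z)$ and $R$ are large. The kernel $G_{\mu(k)}$ is in $L^p$ and decays exponentially. Hence~\eqref{eq:integral} and~\eqref{eq:ELper} provide a fixed $r$ such that $V\leq1/4$ on $\{\delta>r\}$.

On this set, Kato's inequality gives $(-\Delta+9/16)|u_k|\leq0$. The periodic function $\sum_ae^{-3|x-a|/4}$ is a supersolution, and it is at most $Ce^{-3\delta(x)/4}$. The maximum principle on the torus gives $|u_k|\leq Ce^{-3\delta/4}$. Since $p\geq2$, we infer from~\eqref{eq:ELper} that $V\leq Ce^{-3\delta/2}$.

We insert this bound in~\eqref{eq:integral} and use~\eqref{eq:Green}. For $x\in R\cC$ this gives
$$|u_k(x)|\leq C\sum_{a\in R\Lambda}\Phi_{\mu(k)}(x-a)\leq C\Phi_{\mu(k)}(x)\leq C\Phi(x),\qquad \Phi:=\Phi_{\mu_0}.$$
The last inequality follows from~\eqref{eq:mu} and $|x|\leq CR$. Using~\eqref{eq:ELper} and $p\geq2$ once more, we arrive at the first bound in
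\begin{equation}\label{eq:sharp}
\boxed{U\leq C\Phi^2,\qquad c\,\Phi\leq w\leq C\Phi.}
\end{equation}
The other two follow from $w=G_{\mu_0}*(Uw)$ and~\eqref{eq:Green}, since $w$ is uniformly bounded by~\eqref{eq:local} and $\int_{B_1}Uw\geq c$.

\subsubsection*{Step 3. Upper bound on the band}
Let $z_k:=\sum_{a\neq0}e^{ik\cdot a}w_a$ and $\psi:=w+z_k$, which is quasi-periodic. The translates $U_a$ with $a\neq0$ vanish on $R\cC$, so that
$$(-\Delta-V+\mu_0)\psi=-Uz_k\qquad\text{on }R\cC.$$
We introduce the positive numbers $s_a:=\int_{\R^d}ww_a$ and $t_a:=\int_{\R^d}Uww_a$, and
$$S(k):=\sum_{a\neq0}e^{ik\cdot a}s_a,\qquad T(k):=\sum_{a\neq0}e^{ik\cdot a}t_a,\qquad D(k):=\int_{\R^d}U|z_k|^2.$$
In $L^2(R\cC)$ we have
$$\|\psi\|^2=1+S,\qquad \langle\psi,(-\Delta-V+\mu_0)\psi\rangle=-T-D,\qquad \|Uz_k\|^2\leq CD.$$
In particular $S$ and $T$ are real. By~\eqref{eq:sharp}, $S$ and $T$ are $O(e^{-3R/4})$ and $D=o(1)$.

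Temple's inequality states that a normalized $\varphi$ with $\ell:=\langle\varphi,H\varphi\rangle<\lambda_2(H)$ satisfies
$$\lambda_1(H)\geq\ell-\frac{\|(H-\ell)\varphi\|^2}{\lambda_2(H)-\ell}.$$
We also have $\|(H-\ell)\varphi\|\leq\|(H+\mu_0)\varphi\|$. Together with the gap~\eqref{eq:gap}, this yields
$$\mu(k)\leq\mu_0+\frac{T}{1+S}+CD\leq\mu_0+T-TS+CD+Ce^{-9R/4}.$$
Averaging over $k$, we obtain
\begin{equation}\label{eq:average}
\fint\mu(k)\,\rd k\leq\mu_0-\sum_{a\neq0}t_as_a+C\sum_{a\neq0}\int_{\R^d}\Phi^2\Phi_a^2+Ce^{-9R/4},
\end{equation}
where $\Phi_a=\Phi(\cdot-a)$.

\subsubsection*{Step 4. The repulsion dominates}
Let $b\in R\Lambda$ have length $R$. Restricting the integral to $B_1$ gives $t_b\geq c\Phi(b)$. Next, consider the tube of radius $\sqrt R$ around the middle third of the segment $[0,b]$. Its volume is of order $R^{(d+1)/2}$, and $|x|+|x-b|\leq R+C$ on it. Thus $s_b\geq cR\,\Phi(b)$ and
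\begin{equation}\label{eq:repulsion}
\sum_{a\neq0}t_as_a\geq cR\,\Phi(b)^2.
\end{equation}

To bound $\int\Phi^2\Phi_a^2$, we may by symmetry restrict to $|x|\leq|x-a|$, where $|x-a|\geq|a|/2$. The part $|x|>2|a|$ contributes at most $C\Phi(a)^2$. In the remaining part we use $|x-a|\geq|a|-x\cdot a/|a|$ and
$$\int_{\mathbb S^{d-1}}e^{-2\sqrt{\mu_0}\,r(1-\omega_1)}\,\rd\omega\leq C(1+r)^{-\frac{d-1}2}.$$
Since $d\geq2$, we find
$$\int_{\R^d}\Phi^2\Phi_a^2\leq C\Phi(a)^2\Big(1+\int_0^{2|a|}\frac{\rd r}{(1+r)^{(d-1)/2}}\Big)\leq C\sqrt{|a|}\,\Phi(a)^2.$$
The sum over $a\neq0$ is at most $C\sqrt R\,\Phi(b)^2$. This term and $e^{-9R/4}$ are negligible compared with~\eqref{eq:repulsion}, so~\eqref{eq:average} implies~\eqref{eq:goal}. Finally, $\gamma\leq1$ and Jensen's inequality give
$$1\leq E_1(V)\leq\Big(\fint\mu(k)\,\rd k\Big)^\gamma<\mu_0^\gamma\leq L^{(1)}_{\gamma,d}\int_{\R^d}U^\kappa=1,$$
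which is a contradiction.\qed

\section{Proof of Theorem~\ref{thm:lattice} (optimal lattice)}

Let $L^*:=\sup_\Lambda L^{(1)}_{\gamma,2}(\Lambda)$. If $L^*=\Lsc_{\gamma,2}$, constants are optimizers. By Theorem~\ref{thm:main} we may therefore assume that
\begin{equation}\label{eq:strict}
L^*>\max\big(\Lsc_{\gamma,2},L^{(1)}_{\gamma,2}\big).
\end{equation}
Up to rotations and dilations, every lattice is of the form $\Z(1,0)+\Z(s,\tau)$ with $|s|\leq1/2$ and $\tau\geq\sqrt3/2$. A linear change of variables close to the identity changes the kinetic energy and the mass by factors close to one, so $L^{(1)}_{\gamma,2}(\Lambda)$ is continuous in $(s,\tau)$. By Theorem~\ref{thm:main}, it suffices to exclude a maximizing sequence $(\Lambda_n,V_n)$ with $\tau_n\to\infty$. Assume that there is one.

We write the points of $\R^2$ as $(x,y)$ and let $\cS:=[0,1]\times\R$. A \emph{wire} is a potential $V\geq0$ which is $1$-periodic in $x$ and belongs to $L^\kappa(\cS)$. For $|k|\leq\pi$, let $-\mu_V(k)$ be the smaller of $0$ and the bottom of the spectrum of $-\Delta-V$ in $L^2(\cS)$, with the condition $u(x+1,y)=e^{ik}u(x,y)$. We put
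$$E(V):=\fint_{-\pi}^\pi\mu_V(k)^\gamma\,\rd k,\qquad L^{\rm w}:=\sup_{V\neq0}\frac{E(V)}{\int_\cS V^\kappa}.$$
We show that $L^*\leq L^{\rm w}$, that $L^{\rm w}$ is attained, and that optimal wires bind.

\subsubsection*{Step 1. Reduction to wires}
We first claim that a potential of small mass $\eps^\kappa$ has quotient at most $(1+\sqrt\eps)^\kappa\Lsc_{\gamma,2}$, uniformly in $(s,\tau)$, and that the same holds for wires.

We use the fundamental domains $[0,1]\times[0,\tau]$ and $\{|k_1|\leq\pi,\ |k_2|\leq\pi/\tau\}$. Write $u=e^{ik_1x}f(y)+v$, with $v(\cdot,y)$ orthogonal to $e^{ik_1x}$. Then $f(y+\tau)=e^{ik_2\tau}f(y)$ and $\int|\nabla v|^2\geq\pi^2\int|v|^2$. The Sobolev constant of the rectangle is uniform in $\tau$, so $v$ can be absorbed as in Lemma~\ref{lem:small}. This gives
$$\lambda_1(V,k)_-\leq\big(\nu(k_2)-k_1^2\big)_+,$$
where $-\nu(k_2)$ is the first band of $-\partial_y^2-(1+\sqrt\eps)\int_0^1V(x,y)\,\rd x$. Integration in $k_1$ gives at most $\Lsc_{\gamma,1}\nu(k_2)_+^{\gamma+1/2}$. We now apply the periodic one-dimensional inequality with exponent $\gamma+1/2>3/2$, whose constant is semiclassical. The claim follows from $\Lsc_{\gamma,1}\Lsc_{\gamma+1/2,1}=\Lsc_{\gamma,2}$ and Jensen's inequality in $x$. For wires we use the inequality on the line instead.

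By~\eqref{eq:strict}, the masses $I_n$ of $V_n$ are thus bounded away from zero. The proof of Lemma~\ref{lem:cut}, with a cut-off in $y$ only, provides wires $W_n$ such that
$$\lambda_1(V_n,k)_-\leq\mu_{W_n}(k_1)+\frac C{\tau_n},\qquad \int_\cS W_n^\kappa\leq(1+o(1))I_n.$$
Minkowski's inequality gives $E_1(V_n)^{1/\gamma}\leq E(W_n)^{1/\gamma}+o(1)$, and therefore $L^*\leq L^{\rm w}$.

\subsubsection*{Step 2. Existence of an optimal wire}
Let now $(V_n)$ be a maximizing sequence for $L^{\rm w}$. Its masses stay away from zero by Step 1. They are also bounded. Otherwise we could rescale to mass one and cut in $x$ as in Lemma~\ref{lem:cut}, which would give $L^{\rm w}\leq L^{(1)}_{\gamma,2}$. We may thus assume that they converge to some $I\in(0,\infty)$, and in particular $L^{\rm w}<\infty$.

The Sobolev inequality on unit squares gives
\begin{equation}\label{eq:squares}
\int_\cS V|u|^2\leq C\sup_{j\in\Z}\|V\|_{L^\kappa([0,1]\times[j,j+1])}\,\|u\|_{H^1(\cS)}^2.
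\end{equation}
Since $E(V_n)\not\to0$, this supremum does not tend to zero for $V=V_n$. After translations and extraction, we have $V_n\rightharpoonup V$ and
$$\alpha:=\lim_{r\to\infty}\lim_{n\to\infty}\int_{\cS\cap\{|y|<r\}}V_n^\kappa>0.$$
Choose $r_n\to\infty$ so slowly that $V_n':=V_n\one_{|y|<2r_n}$ is tight with mass tending to $\alpha$, and $V_n'':=V_n\one_{|y|>r_n}$ has mass tending to $I-\alpha$. The IMS formula gives
$$\mu_{V_n}\leq\max(\mu_{V_n'},\mu_{V_n''})+Cr_n^{-2}.$$
By tightness,~\eqref{eq:squares} and the argument of Lemma~\ref{lem:weak}, $\mu_{V_n'}\to\mu_V$ uniformly. Hence $L^{\rm w}I\leq E(V)+L^{\rm w}(I-\alpha)$. Since $\int_\cS V^\kappa\leq\alpha$, the wire $V$ is an optimizer.

\subsubsection*{Step 3. Equation and tails}
Write $\mu=\mu_V$. When $\mu(k)>0$, the number $-\mu(k)$ is an isolated eigenvalue. By analytic perturbation theory we can choose normalized eigenfunctions $u_k$ depending measurably on $k$. We let $u_k=0$ when $\mu(k)=0$, and
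$$\rho:=\fint_{-\pi}^\pi\mu(k)^{\gamma-1}|u_k|^2\,\rd k.$$
The variational principle and the convexity of $t\mapsto t_+^\gamma$ give $E(W)\geq E(V)+\gamma\int_\cS(W-V)\rho$ for every wire $W$. Thus $V$ maximizes $W\mapsto\int_\cS(\gamma\rho W-L^{\rm w}W^\kappa)$, that is,
\begin{equation}\label{eq:ELwire}
\kappa L^{\rm w}V^{\kappa-1}=\gamma\rho.
\end{equation}

Put $m:=\sqrt{\mu(0)}$, which is positive because $\mu(k)\leq\mu(0)$ by the diamagnetic inequality. We can take $u_0>0$, and the trial function $e^{ikx}u_0$ gives
\begin{equation}\label{eq:threshold}
m(k)^2:=\mu(k)+k^2\geq m^2.
\end{equation}
It is here that we use that there is only one band.

Let $\theta<m$, $\varphi:=\theta\min(|y|,n)$ and $v:=e^\varphi u_k$. The eigenvalue equation implies
$$\int_\cS|\nabla v|^2+(\mu(k)-\theta^2)\int_\cS|v|^2\leq\int_\cS V|v|^2.$$
We apply~\eqref{eq:squares} to $V\one_{|y|>r}$ with $r$ large. The right side is then at most $\eps\|v\|_{H^1}^2+C_\eps$, with $\eps$ arbitrarily small. Since $\int|\nabla v|^2\geq k^2\int|v|^2$, the bound~\eqref{eq:threshold} shows that $\|v\|_{L^2}\leq C_\theta$ uniformly in $k$ and $n$. By~\eqref{eq:local} and~\eqref{eq:ELwire}, for all $\theta<m$,
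\begin{equation}\label{eq:wiredecay}
|u_k|\leq C_\theta e^{-\theta|y|},\qquad \rho\leq C_\theta e^{-2\theta|y|},\qquad V|u_k|\leq C_\theta e^{-(2p-1)\theta|y|}.
\end{equation}

For a lower bound, consider $f_k(y):=\int_0^1e^{-ikx}u_k\,\rd x$. It solves
$$-f_k''+m(k)^2f_k=g_k,\qquad g_k(y):=\int_0^1e^{-ikx}Vu_k\,\rd x.$$
For $k$ near $0$ and $\theta$ near $m$, we have $(2p-1)\theta>m(k)$. Therefore, uniformly in such $k$,
$$\lim_{y\to\pm\infty}e^{m(k)|y|}f_k(y)=\frac1{2m(k)}\int_\R e^{\pm m(k)t}g_k(t)\,\rd t.$$
The right side is positive at $k=0$. Its modulus is continuous there, by~\eqref{eq:wiredecay} and the simplicity of the ground state. Integrating $|f_k|^2$ over a small interval around $k=0$, we obtain for every $\eps>0$ and all large $|y|$
\begin{equation}\label{eq:wirelower}
\int_0^1\rho(x,y)\,\rd x\geq c_\eps e^{-2(m+\eps)|y|}.
\end{equation}

\subsubsection*{Step 4. Binding of wires}
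For $b=(s,R)$, define
$$W:=\Big(\sum_{j\in\Z}V_{jb}^{\kappa-1}\Big)^{\frac1{\kappa-1}},\qquad A:=\int_\cS(W-V)V^{\kappa-1}.$$
The potential $W$ is uniformly bounded and periodic under $\Z(1,0)+\Z b$. As in~\eqref{eq:mass}, its mass is $\int_\cS V^\kappa+A$.

On the square $[0,1]\times[R/2,R/2+1]$, the bound~\eqref{eq:wiredecay} gives $\min(\rho,\rho_b)\geq ce^{\theta R}\rho\,\rho_b$. By~\eqref{eq:wirelower}, the average of $\rho\,\rho_b$ over this square and over $s\in[0,1]$ is at least $ce^{-2(m+\eps)R}$. By~\eqref{eq:elem} and Jensen's inequality, there is an $s$ for which
$$A\geq c\,e^{-p(2m+2\eps-\theta)R}.$$
Since $p<2$, we can fix $\theta<m$ and $\eps>0$ so that $e^{-2\theta R}=o(A)$.

When $\mu(k)>0$, we use the trial function $\sum_je^{ij\phi}(u_k)_{jb}$. The pair $(k,\phi)\in[-\pi,\pi]^2$ parametrizes the quasi-momenta, with the uniform measure. The computation of Step 3 in Section~\ref{sec:main} gives
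$$-\lambda_1\big(W,(k,\phi)\big)\geq\mu(k)+\frac{B(k)+T(k,\phi)}{1+S(k,\phi)},\qquad B(k):=\int_\cS(W-V)|u_k|^2\geq0.$$
Here $S$ and $T$ have mean zero in $\phi$, and they are $O(e^{-\theta R})$ uniformly in $k$ by~\eqref{eq:wiredecay}. The mean in $\phi$ of the fraction is thus at least $(1-o(1))B(k)-Ce^{-2\theta R}$. By convexity and~\eqref{eq:ELwire},
\begin{align*}
E_1(W)&\geq E(V)+(1-o(1))\,\gamma\int_\cS(W-V)\rho-Ce^{-2\theta R}\\
&=L^{\rm w}\Big(\int_\cS V^\kappa+(\kappa-o(1))A\Big).
\end{align*}
Since $\kappa>1$, the quotient of $W$ exceeds $L^{\rm w}\geq L^*$ for large $R$. This contradicts the definition of $L^*$ and proves Theorem~\ref{thm:lattice}.\qed

\end{document}
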